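\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Lower bound of the $H$-functional]{An elementary proof of the lower bound of the $H$-functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of W. He: on a Fano manifold the $H$-functional is bounded below by the invariant $N_X$ of Tian--Zhang--Zhang--Zhu, with equality exactly at K\"ahler--Ricci solitons. No symmetry of the metric is assumed. The proof applies Jensen's inequality to an explicit smooth function, obtained by the Gram--Schmidt process from the eigensections of a holomorphic vector field. It uses no Monge--Amp\`ere equation, no singular metric and no asymptotic expansion of the Bergman kernel.
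\end{abstract}

\maketitle

\section{Introduction}

This note concerns a variational characterization of K\"ahler--Ricci solitons on a Fano manifold $M$. Tian--Zhang--Zhang--Zhu \cite{TZZZ} bounded Perelman's entropy in terms of an invariant $N_X$ of holomorphic vector fields, for metrics preserved by the imaginary part of the soliton vector field $X$. He \cite{He} removed the symmetry assumption by proving that the $H$-functional of every K\"ahler metric in $2\pi c_1(M)$ is at least $N_X$. For invariant metrics this follows at once from Jensen's inequality. For the others one has to find a function to play the role of the Hamiltonian.

In \cite{He} this function comes from the initial velocity of a long geodesic in the space of K\"ahler potentials. The argument rests on Chen's solution of the homogeneous complex Monge--Amp\`ere equation \cite{Chen}, on the nonpositive curvature theorem of Calabi--Chen \cite{CC}, and on two theorems of Berndtsson about weak geodesics \cite{Bern09, Bern15}. Dervan--Sz\'ekelyhidi \cite{DS} extended the bound to degenerations of $M$. Their proof is brief, but besides Berndtsson's theorems it calls on the geodesic rays of Phong--Sturm \cite{PS}, on Hisamoto's description of their velocity \cite{His16} and on Berman's slope formula \cite{Berman16}.

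Our observation is that a suitable function can be written down. We diagonalize the vector field on $H^0(M,K_M^{-k})$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$, orthonormalize the eigensections in this order with respect to the given metric, and put
\[
f=\frac{\lambda_0+\sum_{j\geq 1} \lambda_j|s_j|^2}{1+\sum_{j\geq 1}|s_j|^2}
\]
for a fixed constant $\lambda_0$. Two applications of Jensen's inequality compare $e^f$ with the exponential of the Hamiltonian of an invariant metric. The mean of $f$ is controlled because a convex function that is bounded above on a half-line is nonincreasing. Thanks to the term $1$ in the denominator, the only pointwise estimate needed for $\sum|s_j|^2$ is the upper bound given by the mean value inequality. We prove everything that we use, apart from three textbook facts: the spectral theorem for elliptic operators, the growth and base point freeness of the sections of high powers of an ample line bundle, and the conjugacy of maximal compact subgroups.

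Several ideas are borrowed. The plan of combining Jensen's inequality with Berndtsson's convexity comes from \cite{He}. The use of finite dimensional rays, with bases adapted to a filtration by weights, goes back to Donaldson's lower bound for the Calabi functional \cite{Don}; see also \cite{PS}, and \cite{ST} for the anticanonical setting. The closest work is Hisamoto's \cite{His24}. It introduces a quantum relative entropy, proves that it converges to the $H$-functional, and bounds it below by slopes along such rays. Here we test the $H$-functional itself, so we need no quantum entropy, no slope formula and no equivariant Riemann--Roch theorem. The two applications of Jensen's inequality mentioned above are the Berezin--Lieb inequalities \cite{Berezin, Lieb}. Like \cite{He}, and unlike \cite{DS, His24}, we treat vector fields on $M$ and not general degenerations.

Section 2.1 states the theorem and proves two classical facts. Section 2.2 proves the theorem, including both directions of the equality case.

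\section{The $H$-functional and K\"ahler--Ricci solitons}

\subsection{The $H$-functional and the invariant $N_X$}

Let $M$ be a Fano manifold of dimension $n$. All K\"ahler metrics $\omega=\ii g_{i\bar j}dz^i\wedge d\bar z^j$ will lie in $2\pi c_1(M)$, and $V=\int_M\omega^n$. The Ricci potential $h$ of $\omega$ and the $H$-functional are given by
\[
\Ric(\omega)-\omega=\ii\p\bar\p h,\qquad \int_Me^h\omega^n=V,\qquad H(\omega)=\int_Mhe^h\omega^n .
\]
We write $\nabla u=g^{i\bar j}u_{\bar j}\p_i$ and $\Delta u=g^{i\bar j}u_{i\bar j}$. The metric is a \emph{K\"ahler--Ricci soliton} if $\nabla h$ is holomorphic. The result to be proved is the following; the definition of $N_X$ is recalled in \eqref{E-N}.

\begin{thm}[He]\label{T-main}
The invariant $N_X$ is nonnegative, and every K\"ahler metric $\omega\in2\pi c_1(M)$ satisfies
\[
H(\omega)\ge N_X .
\]
Equality holds if and only if $\omega$ is a K\"ahler--Ricci soliton.
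\end{thm}

A metric $\omega$ determines two probability measures,
\[
\mu=V^{-1}\omega^n,\qquad \nu=e^h\mu ,
\]
and $H(\omega)=V\int h\,d\nu$. In a holomorphic chart write $\nu=e^{-\varphi}dv$, with $dv$ the Lebesgue measure. The equation for $h$ then says that $g_{i\bar j}=\varphi_{i\bar j}$. Consequently, replacing $\omega$ by $\omega+\ii\p\bar\p\phi$ replaces $\nu$ by a constant multiple of $e^{-\phi}\nu$. A vector field $W$ of type $(1,0)$ has the divergence
\[
\dv_\nu W=\p_iW^i-\varphi_iW^i,\qquad\text{and}\qquad \int_M\dv_\nu W\,d\nu=0 .
\]

The first fact is a Poincar\'e inequality from \cite{Futaki}.

\begin{prop}[Futaki]\label{P-Futaki}
For every smooth real function $u$,
\[
\Var_\nu(u):=\int_Mu^2d\nu-\Big(\int_Mu\,d\nu\Big)^2\le\int_M|\bar\p u|^2d\nu .
\]
If equality holds, then $\nabla u$ is holomorphic.
\end{prop}

\begin{proof}
On complex functions, $\Box v=-\dv_\nu\nabla v$ is the operator $\bar\p^*\bar\p$ of $L^2(\nu)$. It is elliptic, self-adjoint and nonnegative, and its kernel consists of the constants. Let $\Box v=\lambda v$ and $W=\nabla v$. Since $\varphi_{i\bar j}=g_{i\bar j}$,
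\[
\overline W(\dv_\nu W)=\dv_\nu\big(\overline{W^j}\,\p_{\bar j}W\big)-\p_{\bar j}W^i\,\overline{\p_{\bar i}W^j}-|W|^2 .
\]
At the center of normal coordinates $\p_{\bar j}W^i=v_{\bar i\bar j}$ is symmetric, so $\p_{\bar j}W^i\,\overline{\p_{\bar i}W^j}=|\bar\p W|^2$. Integration against $\nu$ gives
\[
\|\bar\p W\|^2=\|\dv_\nu W\|^2-\|W\|^2=(\lambda^2-\lambda)\|v\|^2 .
\]
Thus the nonzero eigenvalues are at least $1$, and $\nabla v$ is holomorphic when $\lambda=1$. Now expand $u$ in eigenfunctions.
\end{proof}

We turn to $N_X$. Fix a maximal compact subgroup $G$ of the linear algebraic group $\Aut(M)$. Every compact subgroup of $\Aut(M)$ is conjugate to a subgroup of $G$ \cite[Chapter XV]{Hoch}. For $\xi\in\Lie(G)$ and a $G$-invariant metric $\omega$, let $\theta_\xi$ be the real function with $d\theta_\xi=\iota_\xi\omega$ and $\int e^{\theta_\xi}\omega^n=V$. As in \cite{TZZZ, He}, set
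\begin{equation}\label{E-N}
H_0(\xi)=\int_M\theta_\xi e^h\omega^n,\qquad N_X=\sup_{\xi\in\Lie(G)}H_0(\xi).
\end{equation}
The supremum is attained at the imaginary part of the soliton vector field $X$. This explains the notation, but we shall not use it.

For any real holomorphic vector field $\xi$ and any metric $\omega$, put
\begin{equation}\label{E-theta}
Z=\ii\,\xi^{1,0},\qquad \theta=-\dv_\nu Z=Z\varphi-\p_iZ^i .
\end{equation}
Then $\nabla\theta=Z$ and $\int\theta\,d\nu=0$, and these properties determine the complex function $\theta$. If $\xi$ preserves $\omega$, then it preserves $\nu$, which means that $\theta$ is real. Conversely, if $\theta$ is real, then $\iota_\xi\omega=d\theta$, so $\xi$ preserves $\omega$. The second fact is the following formula; compare \cite{TZ, TZZZ}.

\begin{prop}\label{P-H0}
The integral $\int_Me^\theta d\mu$ does not depend on $\omega$. For $\xi\in\Lie(G)$,
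\[
H_0(\xi)=-V\log\int_Me^\theta d\mu .
\]
\end{prop}

\begin{proof}
Along $\omega_t=\omega+t\ii\p\bar\p\phi$ we have $\theta_t=\theta+tZ\phi$. The $\omega_t$-gradient of $\theta_t$ is $Z$, so integration by parts gives
\[
\frac d{dt}\int_Me^{\theta_t}d\mu_t=\int_M(Z\phi+\Delta_t\phi)e^{\theta_t}d\mu_t=0 .
\]
For a $G$-invariant metric $\theta_\xi=\theta-\log\int e^\theta d\mu$. Integrate this against $V\nu$.
\end{proof}

It follows that $N_X$ does not depend on the invariant metric, nor, by conjugacy, on $G$. Also $N_X\ge H_0(0)=0$.

\subsection{Proof of Theorem \ref{T-main}}

For any continuous real function $f$, Jensen's inequality gives $\int(f-h)\,d\nu\le\log\int e^{f-h}d\nu$, that is,
\begin{equation}\label{E-Jensen}
V^{-1}H(\omega)\ge\int_Mf\,d\nu-\log\int_Me^fd\mu .
\end{equation}
If $\omega$ is invariant, the choice $f=\theta$ gives $H(\omega)\ge H_0(\xi)$. In general we shall build $f$ from holomorphic sections.

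Let $E_k=H^0(M,K_M^{-k})$ and $m=\dim E_k$. As $K_M^{-1}$ is ample, the sections in $E_k$ have no common zero for large $k$, and the asymptotic Riemann--Roch formula reads
\begin{equation}\label{E-RR}
m=(1+o(1))\frac{Vk^n}{(2\pi)^nn!}\qquad(k\to\infty);
\end{equation}
see \cite[Chapter 1]{Laz}. Locally a section has the form $s=a\,(\p_1\wedge\dots\wedge\p_n)^k$ with $a$ holomorphic. A metric $\omega$ defines the pointwise product $\langle s,s'\rangle_\nu=a\overline{a'}e^{-k\varphi}$ and the inner product $\int\langle s,s'\rangle_\nu\,d\nu$ on $E_k$. Given an orthonormal basis $s_1,\dots,s_m$, put
\[
B=\sum_{j=1}^m|s_j|_\nu^2,\qquad \beta=\frac1mB\,\nu .
\]
Then $\beta$ is a probability measure. The next estimate and its proof are well known \cite{Bern03, Berman04}.

\begin{prop}\label{P-Bergman}
As $k\to\infty$ we have $\beta\le(1+o(1))\mu$ uniformly on $M$. In particular $\sup_M B=O(k^n)$, and $\beta\to\mu$ in total variation.
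\end{prop}

\begin{proof}
Given $x\in M$, take coordinates centered at $x$ with $g_{i\bar j}(0)=\delta_{ij}$. Then
\[
\varphi=2\operatorname{Re}P(z)+|z|^2+O(|z|^3),\qquad \nu=(1+O(|z|))\,e^{h(x)}\frac{2^nn!}{V}\,dv,
\]
where $P$ is a holomorphic polynomial. By compactness the size of the charts and the error terms can be taken uniform in $x$. On the ball $D=\{|z|<k^{-2/5}\}$ we get $|s|^2_\nu=(1+o(1))|ae^{-kP}|^2e^{-k|z|^2}$, and $\int_De^{-k|z|^2}dv=(1+o(1))(\pi/k)^n$. The mean value inequality for $|ae^{-kP}|^2$ on spheres, together with \eqref{E-RR}, now gives
\[
\int_M|s|_\nu^2\,d\nu\ge(1-o(1))\,|s(x)|^2_\nu\,e^{h(x)}\frac{(2\pi)^nn!}{Vk^n}=(1-o(1))\frac{|s(x)|_\nu^2\,e^{h(x)}}{m}.
\]
Since $B(x)$ is the maximum of $|s(x)|_\nu^2$ over sections of norm one, $Be^h\le(1+o(1))m$. This is the first claim. Finally, $\beta$ and $\mu$ have the same mass, so $\int|\beta-\mu|=2\int(\beta-\mu)_+\to0$.
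\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Fix a metric $\omega$ and $\xi\in\Lie(G)$. We first show that $H(\omega)\ge H_0(\xi)$. Choose a $G$-invariant metric $\hat\omega$, and mark the objects attached to it with a hat. In particular $\hat\theta$ is real. Put $\lambda_0=\max_M|\hat\theta|$, and let $k$ be large.

The Lie derivative $L_Z$ acts on $E_k$ by $a\mapsto Za-ka\,\p_iZ^i$. By \eqref{E-theta},
\[
\dv_{\hat\nu}\big(\langle s,s'\rangle_{\hat\nu}Z\big)=\langle L_Zs,s'\rangle_{\hat\nu}-(k+1)\hat\theta\,\langle s,s'\rangle_{\hat\nu}.
\]
Integrating, we find that $A=(k+1)^{-1}L_Z$ is the Toeplitz operator of $\hat\theta$ (compare \cite{BWN}):
\[
\int_M\langle As,s'\rangle_{\hat\nu}\,d\hat\nu=\int_M\hat\theta\,\langle s,s'\rangle_{\hat\nu}\,d\hat\nu .
\]
So $A$ is self-adjoint for the inner product of $\hat\omega$. Let $\hat s_1,\dots,\hat s_m$ be an orthonormal basis of eigensections, with eigenvalues $\lambda_1\le\dots\le\lambda_m$. Then
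\begin{equation}\label{E-lambda}
\lambda_j=\int_M\hat\theta\,|\hat s_j|^2_{\hat\nu}\,d\hat\nu\in[-\lambda_0,\lambda_0]\qquad(1\le j\le m).
\end{equation}
The Gram--Schmidt process yields a basis $s_1,\dots,s_m$, orthonormal for the inner product of $\omega$, with
\begin{equation}\label{E-GS}
s_j\in\operatorname{span}(\hat s_1,\dots,\hat s_j).
\end{equation}
Set $b_0=1$ and $b_j=|s_j|^2_\nu$ for $j\ge1$, so that $\int b_j\,d\nu=1$ for every $j\geq 0$. Define
\[
f_k=\frac{\sum_{j=0}^m\lambda_jb_j}{\sum_{j=0}^mb_j},\qquad\text{so that}\quad|f_k|\le\lambda_0 .
\]
Apply Jensen's inequality first to this weighted average, whose denominator is $1+B>B$, and then to \eqref{E-lambda}. The result is
\[
\int_Me^{f_k}d\beta\le\frac1m\int_M\sum_{j=0}^me^{\lambda_j}b_j\,d\nu=\frac1m\sum_{j=0}^me^{\lambda_j}\le\frac{e^{\lambda_0}}m+\int_Me^{\hat\theta}d\hat\beta .
\]
The $f_k$ are uniformly bounded, so Proposition \ref{P-Bergman}, used for both $\omega$ and $\hat\omega$, gives
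\begin{equation}\label{E-exp}
\limsup_{k\to\infty}\int_Me^{f_k}d\mu\le\int_Me^{\hat\theta}d\hat\mu .
\end{equation}
In Lemma \ref{L-mean} below we deduce from \eqref{E-GS} that
\begin{equation}\label{E-mean}
\liminf_{k\to\infty}\int_Mf_k\,d\nu\ge0 .
\end{equation}
Take $f=f_k$ in \eqref{E-Jensen} and let $k\to\infty$. By \eqref{E-exp}, \eqref{E-mean} and Proposition \ref{P-H0},
\[
H(\omega)\ge-V\log\int_Me^{\hat\theta}d\hat\mu=H_0(\xi).
\]
As $\xi$ is arbitrary, $H(\omega)\ge N_X$.

Suppose that $H(\omega)=N_X$. Then $\omega$ minimizes $H$, and we compute a first variation as in \cite{He}. Along $\omega+t\ii\p\bar\p h$ the derivatives of $\nu$ and of the Ricci potential at $t=0$ are $-(h-c)\nu$ and $-(h-c)-\Delta h$, where $c=\int h\,d\nu$. Hence
\[
0=V^{-1}\frac{dH}{dt}\Big|_{t=0}=-\int_M\Delta h\,d\nu-\Var_\nu(h)=\int_M|\bar\p h|^2d\nu-\Var_\nu(h).
\]
By Proposition \ref{P-Futaki}, $\nabla h$ is holomorphic.

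Conversely, suppose that $Z=\nabla h$ is holomorphic, and define $\xi$ and $\theta$ by \eqref{E-theta}. Then $\theta=h-V^{-1}H(\omega)$ is real, so the flow of $\xi$ lies in the compact group of holomorphic isometries of $\omega$. After pulling back by an automorphism, which does not change $H(\omega)$, we may assume that $\xi\in\Lie(G)$. Since $\int e^hd\mu=1$, Proposition \ref{P-H0} gives $H(\omega)=H_0(\xi)\le N_X$. So equality holds.
\end{proof}

It remains to prove \eqref{E-mean}. We use the smooth case of Berndtsson's convexity theorem \cite{Bern15}, which follows directly from Proposition \ref{P-Futaki}, as in \cite{He}.

\begin{lem}\label{L-mean}
The functions $f_k$ satisfy \eqref{E-mean}.
\end{lem}

\begin{proof}
Fix a large $k$ and define the smooth functions
\[
u_t=\frac1k\log\sum_{j=0}^me^{-t\lambda_j}b_j,\qquad F(t)=-\log\int_Me^{-u_t}d\nu .
\]
We show that $F$ is convex, and bounded above on $[0,\infty)$.

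Write $t=w+\bar w$ with $w\in\mathbb C$, and let $a_j$ be the local coefficient of $s_j$. Then $k(\varphi+u_t)=\log(e^{\psi_0}+e^{\psi_1})$, where
\[
\psi_0=k\varphi-t\lambda_0,\qquad\psi_1=\log\sum_{j=1}^m|e^{-w\lambda_j}a_j|^2
\]
are smooth and plurisubharmonic in $(z,w)$. With $p=e^{\psi_0}/(e^{\psi_0}+e^{\psi_1})\in(0,1)$ we have, in these variables,
\[
\ii\p\bar\p\log(e^{\psi_0}+e^{\psi_1})\ge p\,\ii\p\bar\p\psi_0+(1-p)\ii\p\bar\p\psi_1\ge kp\,\omega .
\]
Restricting to the $z$-directions shows that $\omega_t=\omega+\ii\p\bar\p u_t$ is K\"ahler. The determinant of the full complex Hessian of $\varphi+u_t$ is nonnegative, which says that $\ddot u_t\ge|\bar\p\dot u_t|^2_{\omega_t}$. The measure $\nu_t$ attached to $\omega_t$ is $e^{F(t)-u_t}\nu$. Proposition \ref{P-Futaki}, applied to $\omega_t$, therefore gives
\[
F''(t)=\int_M\ddot u_t\,d\nu_t-\Var_{\nu_t}(\dot u_t)\ge0 .
\]

Now let $t\ge0$. By \eqref{E-GS}, each $s_j$ is a combination of sections $\hat s_i$ with $\lambda_i\le\lambda_j$. Moreover the $\hat s_i$ have no common zero, and $\lambda_i\le\lambda_0$ for all $i$. Hence
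\[
e^{ku_t}\le C\sum_{i=1}^me^{-t\lambda_i}|\hat s_i|^2_\nu ,
\]
where $C$ may depend on $k$ but not on $t$. Equivalently,
\[
e^{-u_t}\nu\ge C^{-1/k}\,\Omega_t,\qquad\Omega_t=\Big(\sum_{i=1}^m|e^{-t\lambda_i/2}\hat s_i|^2_\nu\Big)^{-1/k}\nu .
\]
The weight $\varphi$ cancels in $\Omega_t$, so this volume form is determined by the sections $e^{-t\lambda_i/2}\hat s_i$ alone. The flow $\sigma_t$ of $(k+1)^{-1}\operatorname{Re}Z$ consists of automorphisms and acts on $E_k$ by $\sigma_t^*=e^{tA/2}$. Thus $\sigma_t^*\Omega_t=\Omega_0$. The mass of $\Omega_t$ is therefore constant, and $F$ is bounded above on $[0,\infty)$.

It follows that $F'(0)\le0$. Since $f_k=-k\dot u_0$, this means that
\[
\int_Mf_k\,e^{-u_0}d\nu\ge0 .
\]
By Proposition \ref{P-Bergman}, $u_0=k^{-1}\log(1+B)$ tends to $0$ uniformly as $k\to\infty$. As $|f_k|\le\lambda_0$, we obtain \eqref{E-mean}.
\end{proof}

\begin{thebibliography}{99}

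\bibitem{Berezin} F. A. Berezin, \emph{Covariant and contravariant symbols of operators}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972).

\bibitem{Berman04} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. 248 (2004).

\bibitem{Berman16} R. Berman, \emph{K-polystability of $\mathbb Q$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. 203 (2016).

\bibitem{BWN} R. Berman, D. Witt Nystr\"om, \emph{Complex optimal transport and the pluripotential theory of K\"ahler--Ricci solitons}, arXiv:1401.8264.

\bibitem{Bern03} B. Berndtsson, \emph{Bergman kernels related to Hermitian line bundles over compact complex manifolds}, Contemp. Math. 332 (2003).

\bibitem{Bern09} B. Berndtsson, \emph{Probability measures associated to geodesics in the space of K\"ahler metrics}, arXiv:0907.1806.

\bibitem{Bern15} B. Berndtsson, \emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015).

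\bibitem{CC} E. Calabi, X.-X. Chen, \emph{The space of K\"ahler metrics II}, J. Differential Geom. 61 (2002).

\bibitem{Chen} X.-X. Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000).

\bibitem{DS} R. Dervan, G. Sz\'ekelyhidi, \emph{The K\"ahler--Ricci flow and optimal degenerations}, J. Differential Geom. 116 (2020); arXiv:1612.07299.

\bibitem{Don} S. K. Donaldson, \emph{Lower bounds on the Calabi functional}, J. Differential Geom. 70 (2005); arXiv:math/0506501.

\bibitem{Futaki} A. Futaki, \emph{K\"ahler--Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.

\bibitem{He} W. He, \emph{K\"ahler--Ricci soliton and $H$-functional}, Asian J. Math. 20 (2016); arXiv:1208.1020.

\bibitem{His16} T. Hisamoto, \emph{On the limit of spectral measures associated to a test configuration of a polarized K\"ahler manifold}, J. Reine Angew. Math. 713 (2016).

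\bibitem{His24} T. Hisamoto, \emph{Quantization of the K\"ahler--Ricci flow and optimal destabilizer for a Fano manifold}, arXiv:2401.01153.

\bibitem{Hoch} G. Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Lieb} E. H. Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. 31 (1973).

\bibitem{PS} D. H. Phong, J. Sturm, \emph{Test configurations for K-stability and geodesic rays}, J. Symplectic Geom. 5 (2007).

\bibitem{ST} S. Saito, R. Takahashi, \emph{Stability of anti-canonically balanced metrics}, arXiv:1607.05534.

\bibitem{TZZZ} G. Tian, S. Zhang, Z. Zhang, X. Zhu, \emph{Supremum of Perelman's entropy and K\"ahler--Ricci flow on a Fano manifold}, arXiv:1107.4018.

\bibitem{TZ} G. Tian, X. Zhu, \emph{A new holomorphic invariant and uniqueness of K\"ahler--Ricci solitons}, Comment. Math. Helv. 77 (2002).

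\end{thebibliography}

\end{document}
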